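\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\findemo}{\hfill $\Box$ \vspace{1.5ex}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{PATCHWORKING WITHOUT CONVEXITY:\\ TETRAGONAL CURVES AND THE EXACT RANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertrand and Brugall\'e showed that curves of bidegree $(3,0)$ in a rational ruled surface can be patchworked along any subdivision, convex or not, with control of their position relative to the ruling. We determine how far this goes. Consider curves of bidegree $(d,l)$ together with $e$ of the two toric sections, the surface being allowed to deform when $e=0$. Then convexity can be dropped for all $l$ if and only if $d+e\le 4$. In particular it can be dropped for tetragonal curves, but not for pentagonal ones. In any degree, convexity is only needed away from the first and last rows of the Newton polygon.
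\end{abstract}

\setlength{\parindent}{0mm}
\setlength{\parskip}{0.8ex}

\section{Introduction}

Viro's method \cite{V} assembles real algebraic curves, whose Newton polygons subdivide a polygon $\Delta$, into one curve with Newton polygon $\Delta$. It requires the subdivision to be convex, that is, cut out by a convex piecewise affine function. The pieces can be assembled topologically without this hypothesis, and I. Itenberg and E. Shustin \cite{IS} proved that in the ruled surfaces $\Sigma_n$ the result is a real pseudoholomorphic curve. One would like to know when it is algebraic.

B. Bertrand and E. Brugall\'e \cite{BB1} proved that it always is for curves of bidegree $(3,0)$, and that the position with respect to the pencil of lines is realized as well. Their proof glues dessins d'enfants, as used in \cite{O1}. We know of no positive result in higher degree. In the other direction, the same authors \cite{BB2} showed that tangencies of higher order with the pencil cannot always be kept. Recently S. Yu. Orevkov \cite{O3} found a patchworked quartic whose position with respect to the three coordinate lines is not algebraic.

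In this article we find the exact range of the theorem of \cite{BB1}. A curve of bidegree $(d,l)$, together with $e$ of the sections $\{Y=\infty\}$ and $\{Y=0\}$, marks $d+e$ points on each line of the pencil. We prove the following (Theorem \ref{main}).
\begin{itemize}
\item If $d+e\le4$, every patchwork is algebraic, with the prescribed position with respect to the pencil. This covers all bidegrees $(3,l)$ in all $\Sigma_n$ and all bidegrees $(4,l)$ in $\Sigma_1$, up to isotopy. A tetragonal patchwork in any other $\Sigma_n$ is realized in $\Sigma_0$ or $\Sigma_1$, up to a homeomorphism respecting the pencils.
\item If $d+e\ge5$, this fails in every $\Sigma_n$, even for primitive triangulations.
\end{itemize}
The first statement comes from a Viro theorem valid in all degrees, in which no convexity is required in the extreme rows of $\Delta$ (Theorem \ref{general}).

As in \cite{IS} and \cite{BB1}, we cut the pencil into portions over which the curve is algebraic. We then glue the pieces by M\"obius transformations of the fibers. These absorb any mismatch in the first and last coefficients of the equation. There remain $d+e-3$ convexity conditions, and a single such condition can always be met. Two of them may be incompatible. We turn this into an obstruction by applying Montel's theorem to two cross-ratios of the branches of the curve. The idea of studying four branches at a time over the upper half-plane is due to Orevkov, who uses their cubic resolvent (see \cite[\S2]{O2}).

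\vspace{2ex}
\textbf{Organization of this article}

Section \ref{ruled} says what it means to realize a curve. Section \ref{patch} recalls patchworks and states the consequences of our results for charts. In section \ref{sweep} we order the cells of a subdivision and introduce the weakened convexity condition. In section \ref{fibered} we describe the position of a patchwork with respect to the pencil and state the main theorems. The local equations are glued in section \ref{gluing}, and the resulting curve is identified in section \ref{proof}. The counterexamples occupy section \ref{five}.

\vspace{2ex}
\textbf{Notation}

The point $(i,j)$ corresponds to the monomial $X^iY^j$, and $j$ is its \emph{height}. Discriminants are taken with respect to $Y$. For a function $w$ of the height we put
$$\nabla w(j)=2w(j)-w(j-1)-w(j+1).$$

\section{Curves in rational ruled surfaces}\label{ruled}

The surface $\Sigma_n$ consists of two copies of $\CC\times\CC P^1$ glued by $(X,Y)\mapsto(1/X,Y/X^n)$, with the usual complex conjugation. Let $\cL$ be the pencil of fibers $\{X=\mathrm{const}\}$. Put $E=\{Y=\infty\}$, $B=\{Y=0\}$, and
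$$S_0=\emptyset,\qquad S_1=E,\qquad S_2=E\cup B.$$
A curve of bidegree $(d,l)$ has an equation $\sum_{j=0}^d a_j(X)Y^j$ with $\deg a_j\le l+n(d-j)$. Its discriminant has $(d-1)(nd+2l)$ zeros on $\CC P^1$. If they are simple, the curve is nonsingular.

An \emph{$\cL$-homeomorphism} $\RR\Sigma_n\to\RR\Sigma_m$ is a homeomorphism sending fibers to fibers. An \emph{$\cL$-isotopy} is an isotopy through $\cL$-homeomorphisms.

\begin{defi}\label{alg}
Fix $(d,l)$ and let $\Gamma$ be a curve in $\RR\Sigma_n$.

For $e=1,2$, we call $\Gamma$ $e$-algebraic if an $\cL$-isotopy preserving $\RR S_e$ takes it to the real part of a nonsingular real algebraic curve of bidegree $(d,l)$.

We call $\Gamma$ $0$-algebraic if an $\cL$-homeomorphism takes it to the real part of a nonsingular real algebraic curve of bidegree $(d,l')$ in some $\Sigma_m$, with $md+2l'=nd+2l$.
\end{defi}

The last equality keeps the genus unchanged. An $e$-algebraic curve is $e'$-algebraic for all $e'\le e$.

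\section{Patchworking real algebraic tetragonal curves}\label{patch}

Let $\Delta$ be the polygon with vertices $(0,0)$, $(nd+l,0)$, $(l,d)$, $(0,d)$, assumed two-dimensional. Let $\tau$ be a face-to-face subdivision of $\Delta$ into convex lattice polygons, called \emph{cells}.

\begin{defi}
A patchwork $\Pi$ of bidegree $(d,l)$ in $\Sigma_n$ consists of $\tau$ and of real numbers $c_{i,j}$, $(i,j)\in\Delta\cap\ZZ^2$, with the following property: for each vertex, edge or cell $\sigma$ of $\tau$, the polynomial $C_\sigma=\sum_{(i,j)\in\sigma}c_{i,j}X^iY^j$ is nonzero and nonsingular in $(\CC^*)^2$.
\end{defi}

We set $c_{i,j}=0$ when $i$ is not an integer. The chart of $C_\delta$ is its real zero set, drawn by the moment map in four symmetric copies of the cell $\delta$ (see \cite{V}). The union of the charts defines a curve $Ch(\Pi)$ in $\RR\Sigma_n$.

We say that $\tau$ is \emph{convex in a horizontal strip} if the subdivision it induces on the part of $\Delta$ in that strip is convex. The next statement is deduced from the main theorems in section \ref{fibered}.

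\begin{thm}\label{viro}
Let $\Pi$ be a patchwork of bidegree $(d,l)$ in $\Sigma_n$.
\begin{enumerate}
\item[(a)] If $d\le3$, or if $\tau$ is convex in the strip $1\le j\le d$, then $Ch(\Pi)$ is isotopic to a nonsingular real algebraic curve of bidegree $(d,l)$ in $\Sigma_n$.
\item[(b)] Suppose that $d=4$, or that $d>4$ and $\tau$ is convex in the strip $1\le j\le d-1$. Then the same conclusion holds if $n=1$. If $n=0$, it holds up to a power of the Dehn twist along a fiber. For any $n$, the pair $(\RR\Sigma_n,Ch(\Pi))$ is homeomorphic to $(\RR\Sigma_m,\RR C)$, where $m\in\{0,1\}$ and $C$ is a nonsingular real curve of bidegree $(d,l')$ with $md+2l'=nd+2l$.
\end{enumerate}
\end{thm}

With $n=1$ and $l=0$, part (a) applies to plane curves of any degree.

\section{Sweeping a subdivision}\label{sweep}

\subsection{Paths and steps}

A \emph{path} is a chain of non-horizontal edges of $\tau$ rising from height $0$ to height $d$. We view it as the graph $i=g(j)$ of a function of the height.

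\begin{defi}
A sweep of $\tau$ is a sequence of distinct paths $g_0\le g_1\le\dots\le g_r$, going from the left side of $\Delta$ to its right side, such that for each $k$ the cells between $g_{k-1}$ and $g_k$ have disjoint open ranges of heights.
\end{defi}

Sweeps are a variant of the orders used in \cite{IS} and \cite[Section 5]{BB1}, and they always exist. To see this, call a column a maximal stack of cells joined along horizontal edges, and let $g$ be a path other than the right side. Some columns have their lowest left edge on $g$: look to the right of the lowest edge of $g$ not on the right side. Choose such a column with this edge as high as possible. If its left boundary departed from $g$ at a vertex, the edge of $g$ rising from that vertex would be the lowest left edge of another column. So $g$ can be pushed across the chosen column.

The \emph{pieces} of the $k$-th \emph{step} are the cells between $g_{k-1}$ and $g_k$ and the edges common to both paths. Their ranges of heights tile $[0,d]$. Let $H_k\subset\{1,\dots,d-1\}$ be the set of heights separating these pieces. Let $V_k\subset\{1,\dots,d-1\}$ be the set of heights of the inner vertices of $g_k$. It contains $H_k$ and $H_{k+1}$.

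If $j\in V_k\setminus H_k$, then $g_k$ turns around a corner of a cell on its left, and symmetrically for $H_{k+1}$. Hence
\begin{equation}\label{corner}
\nabla g_k>0\ \text{ on }V_k\setminus H_k,\qquad
\nabla g_k<0\ \text{ on }V_k\setminus H_{k+1},\qquad
\nabla g_k=0\ \text{ outside }V_k .
\end{equation}
So $V_k=H_k\cup H_{k+1}$ for $0<k<r$. Since $g_0$ and $g_r$ are affine, $V_0=H_1$ and $V_r=H_r$.

\subsection{A weaker convexity condition}

Put $I_0=\{1,\dots,d-1\}$, $I_1=\{1,\dots,d\}$ and $I_2=\{0,\dots,d\}$. Assume $d+e\ge3$. Then $I_e$ has two endpoints and $d+e-3$ interior points.

\begin{defi}
A sweep is $e$-convex if there are numbers $x_1<\dots<x_r$ and functions $\beta_1,\dots,\beta_r:I_e\to\RR$ such that
\begin{itemize}
\item $\beta_{k+1}-\beta_k=(x_{k+1}-x_k)g_k$ on $I_e$,
\item at each interior point $j$ of $I_e$, the number $\nabla\beta_k(j)$ is positive if $j\in H_k$ and zero otherwise.
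\end{itemize}
\end{defi}

\begin{lemma}\label{one}
If $3\le d+e\le4$, every sweep is $e$-convex.
\end{lemma}
\textit{Proof : }There is nothing to prove unless $I_e$ has an interior point $j$, and then it has only one. We need numbers $\ell_k=x_{k+1}-x_k>0$ and $\mu_k=\nabla\beta_k(j)$ with
$$\mu_{k+1}-\mu_k=\ell_k\nabla g_k(j),$$
where $\mu_k>0$ if $j\in H_k$ and $\mu_k=0$ otherwise. If $j\notin H_k\cup H_{k+1}$, any $\ell_k$ will do.

Let $a\le k\le b$ be a maximal run of steps with $j\in H_k$. Take $\ell_a=\dots=\ell_{b-1}=1$, and take $\mu_a$ so large that $\mu_a,\dots,\mu_b$ are positive. By (\ref{corner}), $\nabla g_{a-1}(j)>0$ if $a>1$, and $\nabla g_b(j)<0$ if $b<r$. So the equations at the ends of the run have positive solutions $\ell_{a-1}$ and $\ell_b$. Distinct runs involve distinct $\ell_k$.\findemo

\begin{lemma}\label{strip}
If $\tau$ is convex in the strip $\min I_e\le j\le\max I_e$, then it has an $e$-convex sweep.
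\end{lemma}
\textit{Proof : }Let $\lambda$ be a convex function defining the subdivision in the strip. For a cell $\delta$ meeting the interior of the strip, let $x(\delta)$ be the value of $\partial\lambda/\partial i$ on it. This number increases strictly from left to right and does not change across a horizontal edge.

The other cells lie in $0\le j\le1$ or in $d-1\le j\le d$. If such a cell shares a horizontal edge with a cell of the strip, give it the value of that cell. Give the remaining ones intermediate values, so that $x$ still increases strictly from left to right.

Let $x_1<\dots<x_r$ be the values of $x$, and let $g_k$ separate the cells with $x\le x_k$ from the others. This is a sweep. Put $\beta_k(j)=\max_i(ix_k-\lambda(i,j))$. The maximum is attained exactly for $g_{k-1}(j)\le i\le g_k(j)$, which gives the first condition. The function $\beta_k$ is concave. Over each of its maximal intervals of linearity, the points where the maximum is attained form a single face of the induced subdivision. So it breaks exactly between pieces.\findemo

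\section{The fibered curve associated to a patchwork}\label{fibered}

Fix a patchwork and a sweep. The \emph{rows} of step $k$ are the polynomials
$$A_{k,j}(X)=\sum_{g_{k-1}(j)\le i\le g_k(j)}c_{i,j}X^i .$$
For $j\in H_k\cup\{0,d\}$, the row is either a nonzero monomial or comes from a horizontal edge. As in \cite{BB1}, a generic position with respect to $\cL$ requires one more condition. In it, each $C_\delta$ is first divided by the largest possible power of $Y$.

\begin{itemize}
\item[(G)] For each step, the product of the discriminants of its cells and of the rows of its horizontal edges has only simple roots in $\CC^*$.
\end{itemize}

This holds after a small generic change of the $c_{i,j}$. Indeed, the lattice points of a cell generate $\ZZ^2$ affinely, and a row next to a horizontal edge contains a lattice point. It follows that, at a given $X\in\CC^*$, a triple root, two double roots, or the vanishing of two factors is a condition of codimension at least two on the values of the rows.

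\subsection{Local models}

Positive weights $\omega_0,\dots,\omega_d$ are \emph{$\varepsilon$-adapted} to $H\subset\{1,\dots,d-1\}$ if $\omega_{j-1}\omega_{j+1}/\omega_j^2$ is less than $\varepsilon$ for $j\in H$ and equal to $1$ for $j\notin H$. Let $j'<j''$ be consecutive in $H\cup\{0,d\}$. In a polynomial $\sum\omega_jb_jY^j$, we may multiply $Y$ and the polynomial by positive constants so that $\omega_{j'}=\dots=\omega_{j''}=1$. All other weights are then less than $\varepsilon$. We call this the \emph{scale} of $[j',j'']$. Consecutive scales differ by a factor greater than $1/\varepsilon$.

Let $|\zeta|=1$. A polynomial in $Y$ is \emph{close to $g_k$} if it has the form
$$\sum_j\omega_j\big(c_{g_k(j),j}\,\zeta^{g_k(j)}+h_j\big)Y^j,$$
with $|h_j|<\varepsilon_0$ and with $\omega$ being $\varepsilon_0$-adapted to $V_k$. In the scale of an edge $\sigma$ of $g_k$, it is near $C_\sigma(\zeta,Y)$, whose nonzero roots are simple. So we can fix $\varepsilon_0$ such that every polynomial close to a path has $d$ distinct roots in $\CC^*$. They fall into groups of increasing moduli, one for each edge.

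Now consider
\begin{equation}\label{model}
F(X,Y)=\sum_j\omega_j\big(A_{k,j}(X)+h_j(X)\big)Y^j,\qquad 1/R\le|X|\le R,
\end{equation}
where $\omega$ is $\varepsilon$-adapted to $H_k$, and the $h_j$ are real holomorphic functions with $|h_j|<\varepsilon$. Fix $R$ so large that
\begin{itemize}
\item all roots in (G) lie inside this annulus,
\item $R^{-|\nabla g_k(j)|}<\varepsilon_0$ whenever $\nabla g_k(j)\ne0$,
\item $|A_{k,j}(X)-c_{g_k(j),j}X^{g_k(j)}|<\frac12\varepsilon_0|X|^{g_k(j)}$ for $|X|\ge R$, and likewise with $g_{k-1}$ for $0<|X|\le1/R$.
\end{itemize}
By (\ref{corner}), for small $\varepsilon$ the polynomial $F(X,\cdot)$ is close to $g_k$ when $|X|=R$, and close to $g_{k-1}$ when $|X|=1/R$.

\begin{lemma}\label{local}
Assume (G). For small $\varepsilon$, the product of the discriminant of $F$ and of its first and last coefficients has only simple zeros in the annulus, and none on its boundary.

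The discriminant has one zero near each root of the discriminant of a cell, two zeros near each root $X_0$ of a row $A_{k,j}$ with $j\in H_k$, and no others. For real $X_0$, these two zeros are real if and only if $A_{k,j-1}(X_0)A_{k,j+1}(X_0)>0$.
\end{lemma}
\textit{Proof : }We work near a point $X_0$ and drop the index $k$. Suppose first that no $A_j$ with $j\in H_k$ vanishes at $X_0$. Then the roots of $F$ in $\CC P^1$ separate into groups, one for each piece $\sigma$. In the scale of $\sigma$, the polynomial $F$ is a small perturbation of $C_\sigma$. Ordinary tangencies with fibers and transverse intersections with $E\cup B$ are stable, so the claim follows from (G).

Suppose now that $A_j(X_0)=0$ with $j\in H_k$. By (G), $A_{j\pm1}(X_0)\ne0$. Rescale so that $\omega_{j\pm1}=1$. Then $\omega_j=1/\rho$ with $\rho<\sqrt\varepsilon$, and $\omega_{j\pm s}\le\rho^{s-1}$ for $s\ge1$. The scales of the pieces account for $d-2$ simple roots. The two others lie in a ring $\rho/\theta<|Y|<\theta/\rho$, where $\theta$ is as small as we wish if $\varepsilon$ and $|X-X_0|$ are small. In this ring,
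$$Y^{-j}F=\rho^{-1}(A_j+h_j)+G,\qquad
Y\partial_YG=A_{j+1}(X_0)Y(1+O(\theta))-A_{j-1}(X_0)Y^{-1}(1+O(\theta)).$$
So $G(X,\cdot)$ has exactly two critical points there. They are nondegenerate, and their critical values $G_\pm(X)$ are near $\pm2\sqrt{A_{j-1}(X_0)A_{j+1}(X_0)}$. A multiple root occurs exactly when $A_j+h_j+\rho G_\pm=0$. Each of these two equations has one solution near $X_0$, which is simple. The two solutions differ because $G_+\ne G_-$. For real $X_0$ they are real if the square root is real, and conjugate otherwise.\findemo

For trigonal curves, this is the list of tangencies given in \cite[Section 6]{BB1}.

\subsection{The curve and the main theorems}

The parameters $(\omega,h)$ in (\ref{model}) form a connected set. By Lemma \ref{local}, the real curves $\{F=0\}$ over $[-R,-1/R]$ and over $[1/R,R]$ do not depend on them, up to $\cL$-isotopy preserving $E$ and $B$. Call these curves $\Gamma_k^-$ and $\Gamma_k^+$, and place them along the real line in the order
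$$\Gamma_r^-,\dots,\Gamma_1^-,\Gamma_1^+,\dots,\Gamma_r^+.$$
Join $\Gamma_k^\pm$ to $\Gamma_{k+1}^\pm$ by a family of real polynomials close to $g_k$. This matches the positive roots in order, and likewise the negative ones. Through $X=0$ and $X=\infty$, continue with the polynomials (\ref{model}) of steps $1$ and $r$, taking $h=0$.

\begin{defi}
The resulting curve $\Gamma\subset\RR\Sigma_n$ is the fibered curve of the patchwork and the sweep.
\end{defi}

The proof of Lemma \ref{local} describes $\Gamma$ in each quadrant. It consists of a copy of a large compact part of each curve $C_\delta$, and of arcs joining the ends that correspond to the same root of an edge polynomial. These arcs are nearly vertical for horizontal edges, and transverse to $\cL$ for the other edges. Charts are joined by the same rule, so $\Gamma$ is isotopic to $Ch(\Pi)$ (compare \cite{IS}).

\begin{thm}\label{general}
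Let $d+e\ge3$. The fibered curve of a patchwork with an $e$-convex sweep satisfying (G) is $e$-algebraic.

When $e=0$, one can take $m\in\{0,1\}$ with $m\equiv n \pmod 2$ in Definition \ref{alg}. The homeomorphism can then be chosen $\cL$-isotopic to the identity if $n=1$, and to a power of the Dehn twist along a fiber if $n=0$.
\end{thm}

\begin{thm}\label{main}
Fix $n\ge0$, $d\ge1$ and $e\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] If $d+e\le4$, then for every $l$, every patchwork of bidegree $(d,l)$ in $\Sigma_n$ and every sweep satisfying (G), the fibered curve is $e$-algebraic.
\item[(b)] If $d+e\ge5$, then for infinitely many $l$ there is a patchwork of bidegree $(d,l)$ in $\Sigma_n$ whose fibered curve is not $e$-algebraic. Its subdivision is a primitive triangulation with only one sweep, and (G) holds.
\end{enumerate}
\end{thm}

The main theorem of \cite{BB1} corresponds to $d=3$, $e=1$, $l=0$. Theorem \ref{general} is proved in sections \ref{gluing} and \ref{proof}, and Theorem \ref{main}(b) in section \ref{five}.

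\textit{Proof of Theorems \ref{main}(a) and \ref{viro} : }For the first, increase $e$ if necessary so that $d+e\ge3$, and combine Lemma \ref{one} with Theorem \ref{general}. For the second, perturb the coefficients to obtain (G), which does not change the isotopy type of $Ch(\Pi)$. The case $d\le3$ follows from Theorem \ref{main}(a). In the other cases, Lemma \ref{one} or Lemma \ref{strip} provides an $e$-convex sweep, with $e=1$ in (a) and $e=0$ in (b), and Theorem \ref{general} applies.\findemo

\section{Gluing of local equations}\label{gluing}

Fix an $e$-convex sweep, with its $x_k$ and $\beta_k$. Let $t$ be a large real parameter. Constants do not depend on $t$.

\subsection{Weights}

If $0\notin I_e$, define $\beta_k(0)$ by requiring $\nabla\beta_k(1)=M$ when $1\in H_k$, and $\nabla\beta_k(1)=0$ otherwise. Here $M$ is a large constant. If $d\notin I_e$, define $\beta_k(d)$ in the same way from $\nabla\beta_k(d-1)$.

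Put $\xi_k=(x_k+x_{k+1})/2$ for $0<k<r$, and $\xi_0=-\infty$, $\xi_r=+\infty$. For $x\in[\xi_{k-1},\xi_k]$ let
$$\alpha_k(x,j)=\beta_k(j)+(x-x_k)\cdot
\begin{cases}g_{k-1}(j)&\text{if }x\le x_k,\\ g_k(j)&\text{if }x\ge x_k.\end{cases}$$
For $x_k\le x\le\xi_k$ we have
\begin{equation}\label{concave}
\nabla\alpha_k(x,j)\ge\mathrm{const}>0\ \text{ if }j\in H_k,\qquad
\nabla\alpha_k(x,j)=(x-x_k)\nabla g_k(j)\ \text{ if }j\notin H_k,
\end{equation}
and symmetrically for $\xi_{k-1}\le x\le x_k$. If $j$ is interior to $I_e$, the inequality holds because $\nabla\alpha_k$ interpolates linearly between $\nabla\beta_k(j)>0$ and $\nabla\beta_{k+1}(j)\ge0$. For the other $j$ it holds because $M$ is large. On the two unbounded intervals, $\nabla\alpha_k$ does not depend on $x$.

We call the circle $|X|=t^{\xi_k}$ the $k$-th \emph{cut}. Row $0$ is \emph{free} at this cut if $0\notin I_e$ and $1\in V_k$. Row $d$ is \emph{free} if $d\notin I_e$ and $d-1\in V_k$. All other rows are \emph{tied}.

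For a tied row, $\alpha_k(\xi_k,j)=\alpha_{k+1}(\xi_k,j)$. This is clear for $j\in I_e$. If $0\notin I_e$ and $1\notin V_k$, both sides are obtained for $j=0$ by affine extrapolation from $j=1,2$, and similarly for $j=d$. Denote the common value by $w_k(j)$. For a free row, put
$$w_k(j)=\max\big(\alpha_k(\xi_k,j),\alpha_{k+1}(\xi_k,j)\big)+\eta .$$
By (\ref{corner}) and (\ref{concave}), for small $\eta>0$,
\begin{equation}\label{wk}
\nabla w_k\ge\eta\ \text{ on }V_k,\qquad\nabla w_k=0\ \text{ outside }V_k .
\end{equation}

For a Laurent series $f=\sum f_iX^i$, put $\|f\|_x=\sum|f_i|2^{|i|}t^{ix}$. This norm is submultiplicative, and it bounds $|f|$ on $t^x/2\le|X|\le2t^x$. The first approximations to our coefficients are
$$a^0_{k,j}(X)=t^{\beta_k(j)}A_{k,j}(t^{-x_k}X),\qquad\text{with}\quad\|a^0_{k,j}\|_x=O(t^{\alpha_k(x,j)}).$$
Let $b_{k,j}$ be the term of $a^0_{k,j}$ of exponent $g_k(j)$, possibly zero. For a tied row it is also the term of $a^0_{k+1,j}$ of that exponent. Decreasing $\eta$ if necessary, we get for tied rows
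\begin{equation}\label{lead}
\|a^0_{k,j}-b_{k,j}\|_{\xi_k}+\|a^0_{k+1,j}-b_{k,j}\|_{\xi_k}=O(t^{w_k(j)-\eta}).
\end{equation}

\subsection{The gluing equation}

We correct the $a^0_{k,j}$ by splitting Laurent series, as in Cartan's lemma on holomorphic matrices. The unknown is a family $z=(z_{k,j})$ of Laurent series with real coefficients, for $0<k<r$ and $0\le j\le d$. It lies in the Banach space with norm
$$\|z\|=\max_{k,j}\ t^{-w_k(j)}\|z_{k,j}\|_{\xi_k}.$$
For a tied row write $z_{k,j}=z^+_{k,j}+z^-_{k,j}$, where $z^+_{k,j}$ collects the exponents $i\ge g_k(j)$. Define
$$a_{k,j}=a^0_{k,j}+\sum_{k'\ge k}z^+_{k',j}-\sum_{k'<k}z^-_{k',j},\qquad F_k=\sum_ja_{k,j}(X)Y^j.$$
Each sum runs over successive cuts, moving away from step $k$, and stops just before the first cut at which row $j$ is free.

Across tied cuts, the functions $\alpha_k(\cdot,j)$ join into a convex function with slope $g_{k'}(j)$ at $\xi_{k'}$. So $ix-\alpha(x,j)$ is nondecreasing to the left of $\xi_{k'}$ if $i\ge g_{k'}(j)$, and decreasing to the right of $\xi_{k'}$ if $i<g_{k'}(j)$. Therefore
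\begin{equation}\label{small}
\|a_{k,j}-a^0_{k,j}\|_x\le r\|z\|\,t^{\alpha_k(x,j)}\qquad\text{for }x\in[\xi_{k-1},\xi_k].
\end{equation}
Note that $a_{1,j}$ has no negative exponent, and that $a_{r,j}$ has no exponent above $l+n(d-j)$.

The free rows provide changes of coordinate. Put $p_k=z_{k,0}/b_{k,1}$ if row $0$ is free at the $k$-th cut, and $p_k=0$ otherwise. Put $q_k=-z_{k,d}/b_{k,d-1}$ if row $d$ is free, and $q_k=0$ otherwise. The denominators are nonzero monomials, since they come from vertices of $\tau$.

\begin{prop}\label{fixed}
For large $t$ there is $z$ with $\|z\|\le t^{-\eta/2}$ such that, for $0<k<r$,
\begin{equation}\label{glue}
F_k(X,Y+p_k)=(1+q_kY)^d\,F_{k+1}\Big(X,\frac{Y}{1+q_kY}\Big).
\end{equation}
\end{prop}
\textit{Proof : }The coefficient of $Y^j$ in the difference of the two sides is
$$a_{k,j}-a_{k+1,j}+\sum_{s\ge1}\binom{j+s}{s}p_k^s\,a_{k,j+s}-\sum_{s\ge1}\binom{d-j+s}{s}q_k^s\,a_{k+1,j-s}.$$
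We estimate its terms in the norm $t^{-w_k(j)}\|\cdot\|_{\xi_k}$, for $\|z\|\le1$.

If row $j$ is tied, then $a_{k,j}-a_{k+1,j}$ equals $z_{k,j}$ plus a term independent of $z$, which is $O(t^{-\eta})$ by (\ref{lead}). If it is free, then $a_{k,j}$ and $a_{k+1,j}$ are both $O(t^{-\eta})$, by (\ref{small}) and the choice of $w_k(j)$.

Suppose that row $0$ is free, so that $1\in V_k$. By (\ref{wk}),
$$w_k(j+s)-s\big(w_k(1)-w_k(0)\big)\le w_k(j)-\eta\qquad\text{unless }(j,s)=(0,1).$$
So all terms of the first sum are $O(t^{-\eta})$, except
$$p_ka_{k,1}=z_{k,0}+z_{k,0}\,\frac{a_{k,1}-b_{k,1}}{b_{k,1}}.$$
By (\ref{lead}) and (\ref{small}), the last fraction has $\|\cdot\|_{\xi_k}$-norm $O(t^{-\eta}+\|z\|)$. The second sum is treated in the same way, and contributes $z_{k,d}$ when row $d$ is free.

The system thus reads $z+\mathcal R(z)=0$, where $\mathcal R$ is a polynomial map. Each of its terms is a product of affine functions of $z$, and the bounds above hold factor by factor. So its constant and linear parts have norm $O(t^{-\eta})$, and its higher parts have norm $O(1)$. On the ball $\|z\|\le t^{-\eta/2}$ it is $O(t^{-\eta})$, with Lipschitz constant $O(t^{-\eta/2})$. Hence $-\mathcal R$ has a fixed point in this ball.\findemo

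\section{Proof of Theorem \ref{general}}\label{proof}

The polynomial $F_k$ is holomorphic over $t^{\xi_{k-1}}/2<|X|<2t^{\xi_k}$. Moreover $F_1$ extends over $X=0$, and $F_r$ extends over $X=\infty$ in the second chart of $\Sigma_n$. Take the trivial $\CC P^1$-bundles over these regions, with fiber coordinates $Y_k$, and glue them near each cut by
$$Y_k=Y+p_k(X),\qquad Y_{k+1}=\frac{Y}{1+q_k(X)Y}.$$
We obtain a real ruled surface $\Sigma$ over $\CC P^1$. By (\ref{glue}), the $F_k$ define a real curve $C$ in $\Sigma$. Both are algebraic, by GAGA.

The transition maps come from matrices of determinant $1$. They define a real rank two bundle $\cV$ of linear forms on the fibers, which would be $\cO(n)\oplus\cO$ if all $p_k$ and $q_k$ were zero. So $\deg\cV=n$, and $C$ is given by a section of $\mathrm{Sym}^d\cV\otimes\cO(l)$. Replacing $(p_k,q_k)$ by $(sp_k,sq_k)$, $0\le s\le1$, joins these matrices to the identity. This gives an $\cL$-homeomorphism $\phi:\RR\Sigma_n\to\RR\Sigma$, induced by an isomorphism of real plane bundles over $\RR P^1$.

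\begin{lemma}\label{type}
For large $t$, the curve $C$ is nonsingular and connected, and an $\cL$-isotopy preserving $\RR S_e$ takes $\phi^{-1}(\RR C)$ to $\Gamma$.
\end{lemma}
\textit{Proof : }By (\ref{small}), over $1/R\le t^{-x_k}|X|\le R$ the polynomial $F_k$ has the form (\ref{model}) in the variable $t^{-x_k}X$, with $\varepsilon\to0$ as $t\to\infty$. Over $Rt^{x_k}\le|X|\le t^{\xi_k}$ it is close to $g_k$, by (\ref{concave}), (\ref{small}) and the choice of $R$. On the other side it is close to $g_{k-1}$. So the discriminant has simple zeros, and $C$ is nonsingular. Away from the cuts, its real part has the required position.

Let $X=\pm t^{\xi_k}$. Consider the real polynomials whose coefficient of $Y^j$ is within $\varepsilon_1t^{w_k(j)}$ of $b_{k,j}(X)$ for tied rows, and of $0$ for free rows. They form a convex set $\mathcal N$. By (\ref{wk}), for small $\varepsilon_1$ and large $t$, they all have $d$ distinct roots in $\CC P^1$, grouped according to the edges of $g_k$. Indeed, an edge ending in a free row has height one and carries a single root, which is now allowed to be $0$ or $\infty$. No root lies on $S_e$.

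By the estimates in Proposition \ref{fixed}, both sides of (\ref{glue}) stay in $\mathcal N$ when $(p_k,q_k)$ is replaced by $(sp_k,sq_k)$. So $\phi^{-1}(\RR C)$ crosses the cut along a family in $\mathcal N$ going from $F_k(X,\cdot)$ to $F_{k+1}(X,\cdot)$. This family is homotopic in $\mathcal N$ to the straight segment, which consists of polynomials close to $g_k$. That is the junction used to define $\Gamma$.

It remains to prove connectedness. Each $C_\delta$ is irreducible in $(\CC^*)^2$, because its closure in the toric surface of $\delta$ is nonsingular and ample. So the groups of roots of all non-horizontal edges of $\delta$ lie on one component of $C$. Two cells sharing a non-horizontal edge give the same component, since the group of that edge persists through the steps and cuts between them. For two cells sharing a horizontal edge, a branch point from Lemma \ref{local} joins a root of one to a root of the other. Hence there is only one component.\findemo

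We now identify the surface.

\textbf{Case $e=2$.} No row is free, so $\Sigma=\Sigma_n$ and we are done.

\textbf{Case $e=1$.} All $q_k$ vanish. Write $p_k=p_k^++p_k^-$, separating nonnegative and negative exponents. The functions
$$Y_k-\sum_{k'\ge k}p^+_{k'}+\sum_{k'<k}p^-_{k'}$$
agree near the cuts. They identify $\Sigma$ with $\Sigma_n$, and $C$ with a curve of bidegree $(d,l)$. The map $\phi$ becomes a translation in each fiber, so it is $\cL$-isotopic to the identity through maps preserving $\RR E$.

\textbf{Case $e=0$.} By the Birkhoff--Grothendieck theorem over $\RR$, we have $\cV=\cO(a)\oplus\cO(b)$ with $a\ge b$ and $a+b=n$. So $C$ has bidegree $(d,l+db)$ in $\Sigma_{a-b}$. It is irreducible and $d\ge3$, so it does not contain the exceptional section, and $l+db\ge0$. Hence
$$H^1(\CC P^1,\mathrm{Sym}^d\cV\otimes\cO(l))=0 .$$
Thus $C$ extends to every small real deformation of $\cV$. Its position with respect to $\cL$ does not change, because its discriminant has simple zeros. A general small real deformation of $\cV$ splits with $a-b\le1$. So we may assume $\Sigma=\Sigma_m$, with $m\in\{0,1\}$ and $m\equiv n\pmod2$. The new bidegree $(d,l')$ satisfies $md+2l'=nd+2l$.

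If $n\le1$, we now have $\cV=\cO(n)\oplus\cO$, and $\phi$ is induced by an automorphism of a real plane bundle over the circle. Composing with $Y\mapsto-Y$ if necessary, we may assume that it preserves the orientation of each fiber. It is then homotopic to a family of rotations. For $n=0$, such a family acts as a power of the Dehn twist. For $n=1$ the bundle is not orientable. Parametrizing the circle by $\RR/\ZZ$, the angle then satisfies $\vartheta(s+1)=2\pi N-\vartheta(s)$ for some integer $N$. So $\vartheta$ is linearly homotopic to the constant $\pi N$, which acts trivially on $\RR P^1$.\findemo

\section{Proof of Theorem \ref{main}(b)}\label{five}

It is enough to treat $e=0$ with $d\ge5$, and the two cases $(d,e)=(4,1)$ and $(3,2)$. We take $e=0$ until section \ref{axes}.

\subsection{The patchworks}

We build a triangulation from left to right, starting from the path $g=0$. Between moves, $g$ takes integer values at all integer heights, and all coefficients on $g$ equal $1$. There are three moves at height $j$.
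\begin{itemize}
\item $N_j$ adds the point $(g(j)+1,j)$ with coefficient $1$. It adds the triangles spanned by the new horizontal edge and the points of $g$ at heights $j\pm1$. It is allowed if $j\in\{0,d\}$ or $g(j-1)\equiv g(j+1)\pmod2$.
\item $P_j$ does the same twice, with coefficients $-1$ and then $1$. It is always allowed.
\item $T_j$ is allowed if $\nabla g(j)=-1$. It adds $(g(j)+1,j)$ with coefficient $1$, and cuts the new parallelogram along its non-horizontal diagonal.
\end{itemize}
All triangles are primitive, and (G) holds.

We regard $g$ modulo even constants. A \emph{transfer} is a word in the $P_j$ whose consecutive letters have heights differing by at most one. Any vector with even entries can be added to $g$ by a transfer with prescribed first and last heights: walk through all heights and repeat letters as needed.

The word $W_0=N_4T_3N_0P_4$ leads from $0$ to
$$g^*=(1,0,0,1,3,0,\dots,0),\qquad\text{with}\quad\nabla g^*(2)=\nabla g^*(3)=-1.$$
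Let $G_2$ be $T_2N_1N_1T_2$ and let $G_3$ be $T_3N_4N_4T_3$, each followed by a fixed transfer restoring $g$. The word $G_j$ is allowed whenever $g\equiv g^*\pmod2$ and $\nabla g(j)=-1$. Put
$$U_1=P_0P_1P_2P_3,\qquad U_2=P_0P_1P_4P_5\cdots P_d,\qquad U_3=P_2P_3\cdots P_d .$$
These words change $(\nabla g(2),\nabla g(3))$ by $(0,2)$, $(-2,-2)$ and $(2,0)$ respectively. Together they add a constant to $g$.

Finally, let $W_1$ begin with $N_0T_3N_4$, which takes $g^*$ to a path with even values. If $n$ is odd, continue with $N_j$ for all $j\not\equiv d\pmod2$. End with a transfer reaching a path of the form $g(j)=l+n(d-j)$.

For positive integers $\kappa$ and $\nu$, consider
$$W_0\ U_1^{\nu}\ G_2^{\kappa}\ U_2^{\nu}\ G_3^{\kappa}\ U_3^{\nu}\ W_1 .$$
Wherever two consecutive letters have heights differing by more than one, insert a transfer adding a constant, chosen once for each pair of heights. All moves are allowed. We obtain a patchwork of bidegree $(d,l)$ in $\Sigma_n$, with $l\to\infty$ as $\nu\to\infty$. Each column shares a non-horizontal edge with the next one, so there is only one sweep. Let $\Gamma_{\kappa,\nu}$ be the fibered curve.

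\begin{prop}\label{obstruction}
For a suitable $\kappa$ and all large $\nu$, the curve $\Gamma_{\kappa,\nu}$ is not $0$-algebraic.
\end{prop}

Lemma \ref{local} describes this curve. Each move occupies an interval on each half-line. Between moves all $d$ roots are real, and we \emph{rank} them by increasing modulus. Let $0<j<d$.
\begin{itemize}
\item A horizontal edge at height $j$ produces a \emph{jump}. The roots of ranks $j$ and $j+1$ have the same sign, merge, become non-real, and reappear with the opposite sign. So $P_j$ gives two jumps over $X>0$, and $N_j$ gives one over $X<0$.
\item Over $X>0$, the move $T_j$ makes the roots of ranks $j$ and $j+1$ merge and reappear in the same place. Over $X<0$, these roots have opposite signs, stay real, and exchange their ranks.
\end{itemize}
Thus each unit added to an inner row gives two real tangencies with $\cL$. Their total number is
$$2\sum_{j=1}^{d-1}\big(l+n(d-j)\big)=(d-1)(nd+2l).$$

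\subsection{Arguments of cross-ratios}

Suppose that a curve $C$ realizes $\Gamma_{\kappa,\nu}$ as in Definition \ref{alg}. After a real change of coordinate on the base, the homeomorphism fixes $X=0$ and $X=\infty$ and preserves the orientation of $\RR P^1$. By the count above, all zeros of the discriminant of $C$ are real and simple. Over the upper half-plane, $C$ is therefore a union of $d$ disjoint holomorphic sheets.

A cross-ratio of four sheets is an algebraic function omitting $0$, $1$ and $\infty$. Its argument is a bounded harmonic function, which we normalize to vanish at $X=0$. On an interval where all sheets are real, this argument is constant. We call an interval where two sheets are non-real a \emph{gap}. Ranks are carried from $\Gamma_{\kappa,\nu}$ to the sheets by the homeomorphism.

\begin{lemma}\label{rule}
When $X$ increases across a gap, the argument of a cross-ratio changes by the sum of the following contributions of its four factors $y_a-y_b$, taken with their exponents $\pm1$.
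\begin{enumerate}
\item[(i)] At a jump of height $j$, the sheets keep their ranks. A factor contributes $\pi$ if the larger of its two ranks is $j$, it contributes $-\pi$ if that rank is $j+1$, and $0$ otherwise.
\item[(ii)] At the gap of $T_j$, the sheets of ranks $j$ and $j+1$ exchange ranks. Their difference contributes $-\pi$, and the other factors contribute $0$.
\end{enumerate}
Inside a gap, the argument stays within $4\pi$ of its initial value.
\end{lemma}
\textit{Proof : }Over the gap, the image of $\{Y=\infty\}$ is a continuous section missing $\RR C$. Use it as the point at infinity of a continuous family of real fiber coordinates. We may take this family constant near the two ends.

Let $y_a<y_b$ be the sheets that merge. The function $(y_b-y_a)^2$ has a simple zero at each end, and we pass above it. So $\arg(y_b-y_a)$ drops by $\pi/2$ at each end. Hence $y_a$ travels in the upper half-plane and $y_b$ in the lower one, and they reappear with $y_b<y_a$. This gives the statements about ranks.

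For another sheet $y_s$, the arguments of $y_a-y_s$ and $y_b-y_s$ stay in intervals of length $\pi$. They return to their initial values unless the pair reappears on the other side of $y_s$. This happens exactly at a jump, for $y_s$ of lower rank. If the pair is initially positive, then $y_a$ has rank $j$, and the changes are $\pi$ and $-\pi$. The negative case follows by $Y\mapsto-Y$.\findemo

Each move permutes the ranks in the same way on both half-lines. Name the sheets $y_1,\dots,y_d$ by their ranks after $W_0$, and put
$$u=\frac{(y_2-y_1)(y_4-y_3)}{(y_3-y_1)(y_4-y_2)},\qquad
v=\frac{(y_3-y_2)(y_5-y_4)}{(y_4-y_2)(y_5-y_3)}.$$
Then
$$1-u=\frac{(y_3-y_2)(y_4-y_1)}{(y_3-y_1)(y_4-y_2)},\qquad
1-v=\frac{(y_4-y_3)(y_5-y_2)}{(y_4-y_2)(y_5-y_3)}.$$
Between $W_0$ and $W_1$, the sheet $y_j$ has rank $j$, except between the two twists $T$ of a word $G_2$ or $G_3$.

\begin{lemma}\label{values}
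On the real line the following estimates hold.
\begin{enumerate}
\item[(i)] Up to an error at most $C_0$, independent of $\kappa$ and $\nu$, the function $-\arg(1-u)$ equals $2\pi$ times the number of copies of $G_2$ between $0$ and $X$. The same holds for $v$ and $G_3$.
\item[(ii)] For fixed $\kappa$, up to errors bounded independently of $\nu$, we have $\arg u=\arg v=0$ for $X<0$, and
$$\arg u=\pi\nabla g(2),\qquad\arg v=\pi\nabla g(3)\qquad\text{for }X>0,$$
where $g$ is the current path.
\end{enumerate}
\end{lemma}
\textit{Proof : }At a jump, the contributions to $\arg(1-v)$ cancel as long as $y_4$ and $y_5$ outrank $y_2$ and $y_3$. The move $T_2$ contributes nothing. So outside $W_0$ and $W_1$, only the subwords $T_3N_4N_4T_3$ matter. Over $X>0$, each $T_3$ contributes $-\pi$. Over $X<0$, the two jumps occur while $y_3$ has rank $4$ and $y_4$ has rank $3$. Each contributes $\pi$ as $X$ increases, hence $-\pi$ as $X$ moves away from $0$.

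The same holds for $1-u$ and $T_2N_1N_1T_2$. There the twists act on the factor $y_3-y_2$, and the jumps act on the factor $y_3-y_1$ of the denominator. The words $W_0$ and $W_1$ do not depend on $\kappa$ or $\nu$, so (i) follows.

For (ii), all but a bounded number of moves are of type $P_j$, with each sheet at its own rank. They have no gap over $X<0$. Over $X>0$, a jump at height $1$, $2$ or $3$ changes $\arg u$ by $-\pi$, $2\pi$ or $-\pi$ respectively, and the other jumps leave it unchanged. This is the change of $\pi\nabla g(2)$. For $v$, shift the heights by one.\findemo

\subsection{Proof of Proposition \ref{obstruction}}

Map the upper half-plane conformally onto the strip $0<\mathrm{Im}\,\zeta<\pi$. We send the interval of the positive half-line occupied by $G_2^\kappa U_2^\nu G_3^\kappa$ onto the lower side. We send a point of the negative half-line lying between $G_2^\kappa$ and $G_3^\kappa$ to $i\pi$. Write $s=\mathrm{Re}\,\zeta$. The negative half-line becomes an interval $s_-<s<s_+$ of the upper side, with $s_-<0<s_+$. The positive intervals of $W_0U_1^\nu$ and of $U_3^\nu W_1$ lie on the upper side, to its left and to its right respectively.

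Let $f$ be a bounded harmonic function with values $f^-$ on the lower side and $f^+$ on the upper side. On the middle line, the Poisson formula gives
\begin{equation}\label{poisson}
f=\int_\RR\frac{f^+(s')+f^-(s')}{2\pi\cosh(s-s')}\,ds',\qquad
\frac{\partial f}{\partial\,\mathrm{Im}\,\zeta}=\int_\RR\frac{f^+(s')-f^-(s')}{2\pi\cosh^2(s-s')}\,ds' .
\end{equation}
We name points of the middle line by their real parts.

\vspace{1ex}
\textit{Step 1 : $u$ and $v$ are not everywhere small.} Let $f=-\arg(1-v)$. By Lemma \ref{values}(i), each of $f^\pm$ is within $C_0$ of a nondecreasing function. For $f^+$, this function is $0$ when $s\le0$ and $2\pi\kappa$ when $s\ge s_+$. Since $\int_{-1}^1(2\pi\cosh s)^{-1}ds>1/4$, we get
$$f(s_++1)-f(-1)\ge\pi\kappa/2-2C_0 .$$
Fix $\kappa$ so that this exceeds $\pi$. On a segment where $|v|<1$, the argument of $1-v$ varies by less than $\pi$. So $|v|\ge1$ at some point $s_v\in[-1,s_++1]$. In the same way, $|u|\ge1$ at some point $s_u\in[s_--1,1]$.

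From now on, assume that $C$ exists for a sequence $\nu\to\infty$. Constants do not depend on $\nu$.

\vspace{1ex}
\textit{Step 2 : $s_u$ and $s_v$ stay bounded.} The functions $\log(1-u)$ and $\log(1-v)$ have uniformly bounded imaginary parts. So their derivatives are uniformly bounded on the middle line, and on each compact subset of the strip.

Suppose that $\Lambda=s_v-s_u>0$. We have $|u(s_u)|\ge1$ and $|v(s_v)|\ge1$, and $\log^+|y|$ differs from $\log^+|1-y|$ by at most $\log2$. Hence
\begin{equation}\label{upper}
\Big[\log|u/v|\Big]_{s_u}^{s_v}\le\Big[\log^+|u|-\log^+|v|\Big]_{s_u}^{s_v}=O(\Lambda+1).
\end{equation}
Now let $\psi=\arg v-\arg u$. By Lemma \ref{values}(ii),
$$\psi^-=2\pi\nu+O(1),\qquad\psi^+\le2\pi\nu+O(1),\qquad\psi^+=O(1)\ \text{ on }[s_-,s_+].$$
By the Cauchy--Riemann equations, $\frac{d}{ds}\log|u/v|=-\partial\psi/\partial\,\mathrm{Im}\,\zeta$. By (\ref{poisson}), this derivative is at least $-O(1)$ on the whole middle line. For $s_-+1\le s\le s_+-1$ it is at least $2\nu\tanh1-O(1)$, and $2\tanh 1>1$. Since $[s_u,s_v]\subset[s_--1,s_++1]$, comparison with (\ref{upper}) gives
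$$\nu(\Lambda-4)\le O(\Lambda+1).$$
So $s_v-s_u\le5$ for large $\nu$. As $s_u\le1$ and $s_v\ge-1$, both points lie in $[-6,6]$.

\vspace{1ex}
\textit{Step 3 : passing to the limit.} By Montel's theorem, a subsequence of the functions $u$ converges locally uniformly in the spherical metric. By Step 2 the limit is not identically zero, so by Hurwitz's theorem it has no zero. Thus $1/u$ is locally uniformly bounded, and so is
$$u'/u=(1-1/u)\,\big(\log(1-u)\big)'.$$
The harmonic functions $\nu^{-1}\arg u$ are uniformly bounded, so a subsequence of them converges to a constant. By Lemma \ref{values}(ii), their boundary values tend uniformly to $0$ on the half $s<0$ of the upper side. The harmonic measure of that half is arbitrarily close to $1$ at suitable points. Hence the constant is $0$.

Using the half $s>0$, we get $\nu^{-1}\arg v\to0$ in the same way. So $\psi/\nu\to0$ in the strip. But $\psi/\nu$ is uniformly bounded and tends uniformly to $2\pi$ on the lower side. This is a contradiction.\findemo

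\subsection{The cases $(d,e)=(4,1)$ and $(3,2)$}\label{axes}

Take the patchwork above with $d=5$. No cell crosses height $1$ or height $4$. Keep the part $0\le j\le4$ if $e=1$, and the part $1\le j\le4$, shifted down, if $e=2$. We get patchworks of bidegrees $(4,l+n)$ and $(3,l+n)$, each still with only one sweep.

Suppose that $C$ realizes the fibered curve together with $S_e$. All its tangencies with $\cL$ are real, as before. Each unit edge of the top side gives a real intersection with $E$, and each unit edge of the bottom side gives one with $B$. So all intersections of $C$ with $S_e$ are real and transverse. Hence $C\cup S_e$ has five disjoint sheets over the upper half-plane, with $y_5=E$ and, if $e=2$, with $y_1=B$.

A jump at height $4$ becomes a transverse crossing with $E$. If $e=2$, a jump at height $1$ becomes a transverse crossing with $B$. At such a crossing, the factor that vanishes contributes $-\pi$ and the others contribute $0$. For $B$ this is exactly Lemma \ref{rule}(i). For $E$, it is obtained from that rule by adding $\pi$ to all factors containing rank $5$ and $-\pi$ to all factors containing rank $4$. This changes nothing, because each sheet of a cross-ratio occurs once in its numerator and once in its denominator. So Lemma \ref{values} and the proof of Proposition \ref{obstruction} apply unchanged. Theorem \ref{main} is proved.\findemo

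\section{Remarks on the scope of the theorems}

For tetragonal curves in $\Sigma_0$, we do not know whether the Dehn twist in Theorem \ref{general} can always be avoided. It has no effect when some real fiber misses the curve, since it can then be supported near that fiber.

For tetragonal curves in $\Sigma_n$ with $n\ge2$, Theorem \ref{general} changes the surface. Theorem \ref{main}(b) shows that the position with respect to the exceptional section cannot be kept in general.

Like the main theorem of \cite{BB1}, Theorem \ref{main} concerns positions with respect to the pencil. We make no claim about the isotopy types of the curves $\Gamma_{\kappa,\nu}$ once the pencil is forgotten.

\small
\begin{thebibliography}{BB2}

\bibitem[BB1]{BB1} B. Bertrand and E. Brugall\'e. A Viro theorem without convexity hypothesis for trigonal curves. \emph{Int. Math. Res. Not.}, 2006, Art. ID 87604.

\bibitem[BB2]{BB2} B. Bertrand and E. Brugall\'e. A non-algebraic patchwork. \emph{Math. Z.}, 259:481--486, 2008.

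\bibitem[IS]{IS} I. Itenberg and E. Shustin. Combinatorial patchworking of real pseudo-holomorphic curves. \emph{Turkish J. Math.}, 26:27--51, 2002.

\bibitem[O1]{O1} S. Yu. Orevkov. Riemann existence theorem and construction of real algebraic curves. \emph{Ann. Fac. Sci. Toulouse Math. (6)}, 12:517--531, 2003.

\bibitem[O2]{O2} S. Yu. Orevkov. Algebraically unrealizable complex orientations of plane real pseudoholomorphic curves. \emph{Geom. Funct. Anal.}, 31:930--947, 2021.

\bibitem[O3]{O3} S. Yu. Orevkov. On arrangements of plane real quartics with respect to three lines. arXiv:2607.19457, 2026.

\bibitem[V]{V} O. Ya. Viro. Patchworking real algebraic varieties. arXiv:math/0611382.

\end{thebibliography}

\end{document}
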